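\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cO}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
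\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}

\title{On the class equation of reductive groups over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Class equation, Singla's question, Finite local rings, Lifting of centralisers}
\subjclass[2020]{Primary: 20G25, Secondary: 20E45, 20G35}

\begin{document}

\begin{abstract}
Let $\cO_l$ be a finite principal ideal local ring of length $l\geq 2$ and residue characteristic $p$, and let $G$ be a reductive group scheme for which $p$ is a good prime. We prove that the multiset of conjugacy class sizes of $G(\cO_l)$ depends only on the quotient ring $\cO_{l-1}$. For $l=2$ it therefore depends only on the residue field, which was known only for $G=\GL_n$. For the linear and unitary groups of type $A_2$ and $p>3$, we show that it depends only on $l$ and the residue field, for every $l$. These results answer a question of Singla.
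\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

Let $\cO$ be the ring of integers of a non-Archimedean local field, $\varpi$ a uniformizer and $k=\F_q$ the residue field, of characteristic $p$. Put $\cO_l=\cO/(\varpi^l)$. The basic examples are $\Z/p^l\Z$ and $\F_p[t]/(t^l)$. Let $W$ be the ring of Witt vectors of $k$, so that every $\cO_l$ is a $W$-algebra. Throughout, $\cO'$ is a second ring of the same kind as $\cO$, with the same residue field $k$.

Let $G$ be a reductive group scheme over $W$. For instance, $G$ may come from a reductive group scheme over $\Z$, or it may be an unramified unitary group. The finite groups $G(\cO_l)$ and $G(\cO'_l)$ have the same order, but in general they are not isomorphic. One would like to know which of their invariants agree.

For the character degrees this problem goes back to Onn \cite{Onn}. The complex group algebras of $G(\cO_2)$ and $G(\cO_2')$ were shown to be isomorphic by Singla for $\GL_n$ \cite{Singla2010} and for other classical groups with $p$ odd \cite{Singla2012}, and by Stasinski and Vera-Gajardo \cite{SVG} for reductive groups in very good characteristic. Onn, Prasad and Singla \cite{OPS} treated the groups $\GL_3$, $\SL_3$, $\GU_3$ and $\SU_3$ for all $l$ and $p>3$.

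The \emph{class equation} of a finite group is the multiset of the sizes of its conjugacy classes. The group algebra determines the number of classes, but not their sizes. Singla has asked the following \cite[Section 4]{Singla2026}.

\begin{question}[Singla]\label{main question}
In each of the above cases, that is, for classical and reductive groups over $\cO_2$ and for the groups of type $A_2$ over $\cO_l$, does the class equation depend on $\cO$ only through $q$?
\end{question}

The one case recorded as known in \cite{Singla2026} is the following theorem from Singla's thesis of 2010, see \cite[Theorem 1.1]{Singla2026}.

\begin{theorem}[Singla]\label{Singla theorem}
The groups $\GL_n(\cO_2)$ and $\GL_n(\cO'_2)$ have the same class equation.
\end{theorem}

Closely related results on similarity classes of matrices over $\cO_2$ are due to Jambor and Plesken \cite{JP} and to Prasad, Singla and Spallone \cite{PSS}. For arbitrary $l$, the similarity classes of $3\times 3$ matrices were studied by Avni, Onn, Prasad and Vaserstein \cite{AOPV} and by Avni, Klopsch, Onn and Voll \cite{AKOV}. For Chevalley groups and $p$ sufficiently large, Berman, Derakhshan, Onn and Paajanen \cite{BDOP} showed that the \emph{number} of conjugacy classes depends only on $q$ and $l$.

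We answer Question \ref{main question} affirmatively in all its cases. For length two, the answer is a special case of the following theorem, which holds for every length.

\begin{theorem}\label{main theorem}
Let $G$ be a reductive group scheme over $W$ for which $p$ is a good prime. Let $l\geq 2$ and suppose that $\cO_{l-1}\cong\cO'_{l-1}$ as $W$-algebras. Then there is a bijection between the conjugacy classes of $G(\cO_l)$ and those of $G(\cO'_l)$ such that corresponding classes have the same size and the same image in $G(\cO_{l-1})$. The same holds, for $p$ odd, if $G$ is the full orthogonal group of a unimodular symmetric bilinear form over $W$.
\end{theorem}

For $l=2$ the hypothesis on the rings is automatic. If $\cO$ has characteristic zero and ramification index $e$, then $\cO_e\cong \F_q[t]/(t^e)$. Thus we get the following.

\begin{corollary}\label{main corollary}
Let $G$ and $p$ be as in Theorem \ref{main theorem}.
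\begin{enumerate}[label={(\alph*)}]
\item The class equation of $G(\cO_2)$ depends on $\cO$ only through $k$.
\item If $\cO$ has characteristic zero and ramification index $e$, then the groups $G(\cO_{e+1})$ and $G(\F_q[t]/(t^{e+1}))$ have the same class equation.
\end{enumerate}
\end{corollary}

The two rings in (b) have characteristic $p^2$ and $p$ respectively. Every prime is good in type $A$. So these results also cover $\SL_n$ and $\PGL_n$ with $p\mid n$, where $p$ is not very good. We do not know whether Theorem \ref{main theorem} holds for bad primes.

The remaining part of Question \ref{main question} is settled by the next theorem.

\begin{theorem}\label{A2 theorem}
Let $G$ be $\GL_3$, or $\SL_3$ with $p\neq 3$, or $\GU_3$ with $p\neq 2$, or $\SU_3$ with $p>3$. Then $G(\cO_l)$ and $G(\cO'_l)$ have the same class equation for every $l\geq 1$.
\end{theorem}

The paper is organised as follows. Section \ref{Sec:2} collects the facts on reductive groups that we use. In Section \ref{Sec:3} we describe the classes of $G(\cO_l)$ above a given class of $G(\cO_{l-1})$ as the orbits of a centraliser on an affine space. This is the counterpart of Clifford theory for conjugacy classes. In Section \ref{Sec:4} we prove that every element of $G(k)$ can be lifted to $G(W/p^2W)$ together with its whole centraliser. In Section \ref{Sec:5} we show that $\cO'_l$ is a quotient of the fibre product of $\cO_l$ and $W/p^2W$ over $k$. The lifts of Section \ref{Sec:4} then identify the affine spaces attached to $\cO_l$ and $\cO'_l$, and Theorem \ref{main theorem} follows. Theorem \ref{A2 theorem} is proved in Section \ref{Sec:6}.

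Several ingredients come from earlier work. Lifting a matrix together with its centraliser is the idea behind Theorem \ref{Singla theorem} in \cite{Singla2026} and \cite{JP}. Lifts of nilpotent and unipotent elements with well-behaved centraliser schemes have been studied by McNinch \cite{McNinch}, Booher \cite{Booher} and Cotner \cite{Cotner}. We do not use their results, since the centralisers that we meet need not be smooth. Instead we show that a cohomology class vanishes, by passing to a Sylow subgroup and using Richardson's reductive pairs \cite{Richardson}. Section \ref{Sec:6} rests on the notion of a shadow from \cite{AKOV}.

\section{Preliminaries}\label{Sec:2}

Reductive group schemes are assumed to have connected fibres. For a perfect field $K$ of characteristic $p$, we write $W(K)$ for its ring of Witt vectors and $W_2(K)=W(K)/p^2W(K)$. We write $\bar k$ for an algebraic closure of $k$, and $\bar x$ for the reduction of an element $x$ to the residue field. The centraliser of $g$ in a group $\Gamma$ is $C_\Gamma(g)$.

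\subsection{Good primes}

\begin{definition}
A prime $p$ is bad for a root system $\Phi$ in the following cases: $p=2$ and some component of $\Phi$ is not of type $A$; $p=3$ and some component is exceptional; $p=5$ and some component is of type $E_8$. Otherwise $p$ is good. A prime is good for a reductive group scheme if it is good for its absolute root system.
\end{definition}

Equivalently, $p$ is good for $\Phi$ if and only if $\Z\Phi/\Z\Psi$ has no $p$-torsion for every closed subsystem $\Psi$ \cite[I, \S 4]{SS}. Hence a prime which is good for $\Phi$ is good for every closed subsystem of $\Phi$.

\subsection{Reductive groups over $W(\bar k)$}\label{facts}

Let $G$ be a reductive group scheme over $W(\bar k)$. It is split. Fix a split maximal torus $T$, with root system $\Phi$. We use the following standard facts.

\begin{enumerate}[label={(F\arabic*)}]
\item\label{F1} There is a homomorphism $G_{\rm sc}\to G$, the simply connected cover of the derived group, where $G_{\rm sc}$ is a product of split simply connected groups whose root systems are the components of $\Phi$. On $\bar k$-points, its kernel is a finite central subgroup of order prime to $p$, and its image contains all the unipotent elements.
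\item\label{F2} Every closed subsystem $\Psi\subset\Phi$ is the root system of a reductive subgroup scheme of $G$ containing $T$ \cite[XXII, 5.4.7 and 5.10.1]{SGA3}. If $s\in T(\bar k)$ and $\Psi=\{\alpha\in\Phi:\alpha(s)=1\}$, then the group of $\bar k$-points of this subgroup is the connected centraliser $C_{G(\bar k)}(s)^\circ$ \cite[II, \S 4]{SS}.
\item\label{F3} A unipotent element of $G(\bar k)$ which commutes with a semisimple element $s$ lies in $C_{G(\bar k)}(s)^\circ$ \cite[11.12]{Borel}.
\item\label{F4} If $G$ is simple of exceptional type and $p$ is good, then the Killing form of its Lie algebra over $\bar k$ is non-degenerate \cite[I, \S\S 4--5]{SS}.
\end{enumerate}

\subsection{Small extensions}\label{small}

Let $K$ be $k$ or $\bar k$. A \emph{small extension} is a surjection $R\to A$ of Artinian local $W(K)$-algebras with residue field $K$, together with a generator $\varepsilon\neq0$ of its kernel which is killed by the maximal ideal of $R$. Our examples are $\cO_l\to\cO_{l-1}$ with $\varepsilon=\varpi^{l-1}$, and $W_2(K)\to K$ with $\varepsilon=p$.

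Let $G$ be a smooth affine group scheme over $W(K)$, and let $\fg$ be the Lie algebra of its special fibre. A small extension gives an exact sequence
\begin{equation}\label{exact sequence}
0\longrightarrow \fg\longrightarrow G(R)\longrightarrow G(A)\longrightarrow 1,
\end{equation}
which is functorial in $G$. We write the first map as $X\mapsto 1+\varepsilon X$. For $x\in G(R)$ we have $x(1+\varepsilon X)x^{-1}=1+\varepsilon\,\Ad(\bar x)X$.

\section{Conjugacy classes above a given class}\label{Sec:3}

In this section $G$ and $R\to A$ are as in Section \ref{small}. The group $G$ need not be reductive or connected.

\begin{notation}
Let $g\in G(A)$.
\begin{enumerate}[label={(\alph*)}]
\item We write $\fg^{\bar g}$ for the kernel and $\fg_{\bar g}$ for the cokernel of $1-\Ad(\bar g)$ on $\fg$.
\item We write $\cL_R(g)$ for the set of lifts of $g$ to $G(R)$ modulo conjugation by the subgroup $1+\varepsilon\fg$. The class of a lift $x$ is denoted by $[x]$.
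\end{enumerate}
\end{notation}

The group $1+\varepsilon\fg$ acts simply transitively on the lifts of $g$ by left multiplication, and
\[
(1+\varepsilon Y)\,x\,(1+\varepsilon Y)^{-1}=\big(1+\varepsilon(Y-\Ad(\bar g)Y)\big)\,x .
\]
Hence $\cL_R(g)$ is an affine space under $\fg_{\bar g}$. An element $h\in C_{G(A)}(g)$ acts on it by $h\cdot[x]=[\tilde h x\tilde h^{-1}]$, where $\tilde h$ is any lift of $h$. This action is affine, and its linear part is induced by $\Ad(\bar h)$.

\begin{lemma}\label{classes and orbits}
Let $g\in G(A)$ and $C=C_{G(A)}(g)$.
\begin{enumerate}[label={(\alph*)}]
\item The conjugacy classes of $G(R)$ above the class of $g$ are in bijection with the orbits of $C$ on $\cL_R(g)$.
\item Let $x$ be a lift of $g$. An element $h\in C$ fixes $[x]$ if and only if some lift of $h$ commutes with $x$. Thus there is an exact sequence
\[
0\longrightarrow\fg^{\bar g}\longrightarrow C_{G(R)}(x)\longrightarrow {\rm Stab}_C([x])\longrightarrow 1 .
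\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $G(R)\to G(A)$ is surjective, every class above the class of $g$ contains a lift of $g$. An element which conjugates one lift of $g$ to another lies in the preimage of $C$. The orbits of this preimage on the lifts of $g$ correspond to the orbits of $C$ on $\cL_R(g)$.

(b) If $h$ fixes $[x]$, then $\tilde hx\tilde h^{-1}=yxy^{-1}$ for some $y\in1+\varepsilon\fg$. So $y^{-1}\tilde h$ is a lift of $h$ which commutes with $x$. The converse is clear. Finally, $1+\varepsilon Y$ commutes with $x$ exactly when $Y\in\fg^{\bar g}$.
\end{proof}

We now specialise to the extension $W_2(K)\to K$.

\begin{definition}
Let $g\in G(K)$ and let $\Gamma$ be a finite subgroup of $C_{G(K)}(g)$. The pair $(g,\Gamma)$ is called liftable in $G$ if $g$ has a lift $\hat g\in G(W_2(K))$ such that every element of $\Gamma$ has a lift commuting with $\hat g$.
\end{definition}

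The lifts of the elements of $\Gamma$ are not required to form a group. Liftability is invariant under conjugation by $G(K)$.

Choose any lift $x$ of $g$ and define $z:\Gamma\to\fg_g$ by $h\cdot[x]=[x]+z(h)$. Then $z$ is a $1$-cocycle, and its class
\[
c_G(g,\Gamma)\in H^1(\Gamma,\fg_g)
\]
does not depend on $x$. This class vanishes exactly when $\Gamma$ has a fixed point on $\cL_{W_2(K)}(g)$. By Lemma \ref{classes and orbits}(b),
\begin{equation}\label{obstruction}
(g,\Gamma)\text{ is liftable in }G\iff c_G(g,\Gamma)=0 .
\end{equation}

\begin{lemma}\label{reductions}
\begin{enumerate}[label={(\alph*)}]
\item Let $K=k$. If $(g,\Gamma)$ is liftable over $\bar k$, then it is liftable over $k$.
\item Let $\Gamma_p$ be a Sylow $p$-subgroup of $\Gamma$. If $(g,\Gamma_p)$ is liftable, then so is $(g,\Gamma)$.
\item Let $\rho:H\to G$ be a homomorphism of smooth affine group schemes over $W(K)$. If $(g,\Gamma)$ is liftable in $H$, then $(\rho(g),\rho(\Gamma))$ is liftable in $G$.
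\item The converse of {\rm (c)} holds if the differential $d\rho:\fh\to\fg$ has an $H(K)$-equivariant left inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\Gamma$ is finite, $H^1(\Gamma,\fg_g\otimes_k\bar k)=H^1(\Gamma,\fg_g)\otimes_k\bar k$. Computing with a lift defined over $W_2(k)$, we see that the class over $\bar k$ is $c_G(g,\Gamma)\otimes1$. Now apply \eqref{obstruction}.

(b) The module $\fg_g$ is killed by $p$, so restriction from $\Gamma$ to $\Gamma_p$ is injective on $H^1$.

(c) Apply $\rho$ to the lifts.

(d) The left inverse commutes with $g$ and with $\Gamma$. So $\fh_g\to\fg_{\rho(g)}$ is a split injection of $\Gamma$-modules, and $H^1(\Gamma,\fh_g)\to H^1(\Gamma,\fg_{\rho(g)})$ is injective. By the functoriality of \eqref{exact sequence}, this map sends $c_H(g,\Gamma)$ to the inflation of $c_G(\rho(g),\rho(\Gamma))$. If the latter is zero, then so is $c_H(g,\Gamma)$.
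\end{proof}

\section{Lifts of centralisers}\label{Sec:4}

We show that all pairs are liftable in good characteristic. In the three lemmas below, the groups are defined over $W(\bar k)$, and we write $W_2=W_2(\bar k)$. An element of $G(\bar k)$ is unipotent exactly when its order is a power of $p$.

\begin{lemma}\label{type A}
Let $G$ be $\GL_n$ or $\SL_n$, with $p$ arbitrary. Let $u\in G(\bar k)$ be unipotent and let $\Gamma$ be a finite $p$-subgroup of its centraliser. Then $(u,\Gamma)$ is liftable in $G$.
\end{lemma}

\begin{proof}
We may assume that $u$ is in Jordan form, with $m_i$ blocks of size $i$. Put
\[
V_i=W_2[t]/(t^i),\qquad V=\bigoplus_i V_i\otimes_{W_2}W_2^{m_i},
\]
and let $\hat u$ be multiplication by $1+t$ on $V$. This is a lift of $u$ of determinant one.

The $W_2$-module $\Hom_{W_2[t]}(V_i,V_j)$ is free on the maps
\begin{equation}\label{basis}
1\mapsto t^a,\qquad \max(0,j-i)\leq a<j,
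\end{equation}
and the same description holds over $\bar k$. Hence every $h\in\Gamma$ has a lift $\hat h\in\GL(V)$ which commutes with $\hat u$. This proves the lemma for $\GL_n$.

For $\SL_n$ we have to correct the determinant of $\hat h$. Grade $V$ by giving $t^a\in V_i$ the degree $2a-i+1$. The map \eqref{basis} is homogeneous of degree $2a+i-j\geq 0$, and this degree is zero only if $i=j$ and $a=0$. So $\hat h$ is block triangular with respect to the grading, and its part of degree zero is $\bigoplus_i 1\otimes\hat h_i$ with $\hat h_i\in\GL_{m_i}(W_2)$. Therefore
\[
\det\hat h=\prod_i(\det\hat h_i)^i .
\]
Since $h$ is unipotent, so are its diagonal blocks, and hence $\det\hat h_i\equiv1\pmod p$. For $m_i>0$ put $d_i={\rm diag}((\det\hat h_i)^{-1},1,\dots,1)$, and let $d=\bigoplus_i1\otimes d_i$. Then $d$ commutes with $\hat u$ and $d\equiv1\pmod p$. Thus $d\hat h$ is a lift of $h$ of determinant one which commutes with $\hat u$.
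\end{proof}

\begin{lemma}\label{unipotent case}
Let $G$ be reductive and let $p$ be good for $G$. Let $u\in G(\bar k)$ be unipotent and let $\Gamma$ be a finite $p$-subgroup of its centraliser. Then $(u,\Gamma)$ is liftable in $G$.
\end{lemma}

\begin{proof}
The group $\langle u,\Gamma\rangle$ is a finite $p$-group. By \ref{F1}, its preimage in $G_{\rm sc}(\bar k)$ is a central extension of it by a group of order prime to $p$. A Sylow $p$-subgroup of this preimage maps isomorphically onto $\langle u,\Gamma\rangle$. So by Lemma \ref{reductions}(c) we may assume that $G=G_{\rm sc}$.

A pair in a direct product is liftable if its projections to the factors are liftable. We may therefore assume that the root system of $G$ is irreducible. Type $A$ is covered by Lemma \ref{type A}. For the other types we give a homomorphism $\rho:G\to\GL_n$ over $W(\bar k)$ whose differential has an equivariant left inverse.

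\begin{enumerate}[leftmargin=2cm]
\item[Case 1:] $G$ is of type $B$, $C$ or $D$. Then $p$ is odd. Let $\rho$ be the natural orthogonal or symplectic representation. The isogeny from the spin group to the special orthogonal group is \'etale. So in all three types $d\rho$ identifies $\fg$ with $\{X\in M_n(\bar k):X^*=-X\}$, where $X^*$ is the adjoint of $X$ for the bilinear form. The map $X\mapsto\frac12(X-X^*)$ is an equivariant left inverse.
\item[Case 2:] $G$ is exceptional. Let $\rho$ be the adjoint representation. By \ref{F4}, $d\rho$ is injective and the trace form of $M_n(\bar k)$ is non-degenerate on $d\rho(\fg)$. The orthogonal projection onto $d\rho(\fg)$ gives an equivariant left inverse.
\end{enumerate}

In both cases $(\rho(u),\rho(\Gamma))$ is liftable in $\GL_n$ by Lemma \ref{type A}. We conclude by Lemma \ref{reductions}(d).
\end{proof}

\begin{lemma}\label{general element}
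Let $G$ be reductive and let $p$ be good for $G$. Let $g\in G(\bar k)$ and let $\Gamma$ be a finite $p$-subgroup of its centraliser. Then $(g,\Gamma)$ is liftable in $G$.
\end{lemma}

\begin{proof}
Let $g=su$ be the Jordan decomposition. Then $\Gamma$ commutes with $s$ and $u$. After conjugation we may assume that $s\in T(\bar k)$. Let $\Psi=\{\alpha\in\Phi:\alpha(s)=1\}$, and let $H\subset G$ be the corresponding reductive subgroup scheme given by \ref{F2}. The prime $p$ is good for $H$, because $\Psi$ is a closed subsystem of $\Phi$.

By \ref{F2} and \ref{F3}, both $u$ and $\Gamma$ lie in $H(\bar k)$. By Lemma \ref{unipotent case}, $u$ has a lift $\hat u\in H(W_2)$ such that every $h\in\Gamma$ has a lift $\hat h\in H(W_2)$ commuting with $\hat u$.

Let $\hat s\in T(W_2)$ be the Teichm\"uller lift of $s$. For $\alpha\in\Psi$, the element $\alpha(\hat s)$ is the Teichm\"uller lift of $\alpha(s)=1$, so it equals $1$. Hence $\hat s$ is central in $H(W_2)$. Thus $\hat g=\hat s\hat u$ is a lift of $g$ which commutes with every $\hat h$.
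\end{proof}

\begin{theorem}\label{lifting theorem}
Let $G$ and $p$ be as in Theorem \ref{main theorem}. Every $g\in G(k)$ has a lift $\hat g\in G(W_2(k))$ for which the reduction map
\[
C_{G(W_2(k))}(\hat g)\longrightarrow C_{G(k)}(g)
\]
is surjective.
\end{theorem}

\begin{proof}
We must show that $(g,C_{G(k)}(g))$ is liftable. For $G$ reductive, this follows from Lemma \ref{general element} and Lemma \ref{reductions}(a) and (b).

Let $G\subset\GL_n$ be a full orthogonal group, with $p$ odd. The pair is liftable in $\GL_n$ by the case just proved. So it is liftable in $G$ by Lemma \ref{reductions}(d), applied with the left inverse $X\mapsto\frac12(X-X^*)$.
\end{proof}

\section{A comparison of $G(\cO_l)$ and $G(\cO'_l)$}\label{Sec:5}

Throughout this section $l\geq2$, $R=\cO_l$ and $R'=\cO'_l$. We identify the $W$-algebras $\cO_{l-1}$ and $\cO'_{l-1}$ and call them $A$. Choose a generator $\varpi'$ of the maximal ideal of $R'$ with the same image in $A$ as $\varpi$. For $l=2$ any generator has this property, and for $l>2$ any lift of the image of $\varpi$ is a generator. Put $\varepsilon=\varpi^{l-1}$ and $\varepsilon'=\varpi'^{\,l-1}$. Let
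\[
B=R\times_kW_2(k)=\{(x,y)\in R\times W_2(k):\bar x=\bar y\}.
\]
The first projection gives a surjection $B\to A$. Its kernel is the $k$-vector space with basis $(\varepsilon,0)$, $(0,p)$.

\begin{lemma}\label{ring lemma}
There is a $W$-algebra homomorphism $\varphi:B\to R'$ which is compatible with the maps to $A$ and satisfies $\varphi(\varepsilon,0)=\varepsilon'$.
\end{lemma}

\begin{proof}
The ring $R$ is generated by $\varpi$ as a $W$-algebra, and $p\in\varpi R$. So there is $f\in W[t]$ such that the polynomial $F=p-tf(t)$ satisfies $F(\varpi)=0$ in $R$.

We claim that the kernel of the surjection $W[t]\to A$, $t\mapsto\varpi$, is the ideal $J=(t^{l-1},F)$. Certainly $J$ lies in the kernel. The powers of $t$ filter $W[t]/J$ in $l-1$ steps, each of which is a cyclic module over $W[t]/(t,F)=k$. Hence $|W[t]/J|\leq q^{l-1}=|A|$, and the claim follows.

Now consider the $W$-algebra homomorphisms
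\[
\sigma:W[t]\to B,\quad t\mapsto(\varpi,0),\qquad\text{and}\qquad \sigma':W[t]\to R',\quad t\mapsto\varpi' .
\]
Both induce the above surjection onto $A$. We have $\sigma(t^{l-1})=(\varepsilon,0)$ and $\sigma(F)=(0,p)$, so $\sigma$ is surjective.

An element of $\ker\sigma$ lies in $J$, so it has the form $at^{l-1}+bF$ with $a,b\in W[t]$. Its image under $\sigma$ is $\bar a(\varepsilon,0)+\bar b(0,p)$, where $\bar a$ and $\bar b$ are the classes modulo $(p,t)$. Thus $\bar a=\bar b=0$, which shows that $\ker\sigma\subset(p,t)J$. On the other hand $\sigma'(J)\subset\varepsilon'R'$, and this ideal is killed by $p$ and by $\varpi'$. So $\sigma'$ vanishes on $\ker\sigma$, and $\sigma'=\varphi\circ\sigma$ for a unique $\varphi$. Finally $\varphi(\varepsilon,0)=\sigma'(t^{l-1})=\varepsilon'$.
\end{proof}

\begin{proposition}\label{comparison}
Let $G$ and $p$ be as in Theorem \ref{main theorem} and let $g\in G(A)$. There is a $C_{G(A)}(g)$-equivariant bijection $\cL_R(g)\to\cL_{R'}(g)$.
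\end{proposition}

\begin{proof}
Since $G$ is affine, $G(B)=G(R)\times_{G(k)}G(W_2(k))$. Lemma \ref{ring lemma} therefore gives a group homomorphism
\[
\varphi:G(R)\times_{G(k)}G(W_2(k))\longrightarrow G(R').
\]
The elements $\varphi(x,y)$ and $x$ have the same image in $G(A)$. Moreover $\varphi(1+\varepsilon X,1)=1+\varepsilon'X$ for $X\in\fg$.

Let $\hat g\in G(W_2(k))$ be a lift of $\bar g$ as in Theorem \ref{lifting theorem}. For a lift $x\in G(R)$ of $g$, define
\[
\Theta(x)=\varphi(x,\hat g).
\]
This is a lift of $g$ to $G(R')$, and $\Theta((1+\varepsilon X)x)=(1+\varepsilon'X)\Theta(x)$. Hence $\Theta$ induces a map $\cL_R(g)\to\cL_{R'}(g)$ which commutes with translations by $\fg_{\bar g}$. Such a map is a bijection.

Let $h\in C_{G(A)}(g)$ and let $\tilde h\in G(R)$ be a lift of $h$. As $\bar h$ commutes with $\bar g$, it has a lift $\hat h\in G(W_2(k))$ which commutes with $\hat g$. Then $h'=\varphi(\tilde h,\hat h)$ is a lift of $h$ to $G(R')$, and
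\[
h'\,\Theta(x)\,h'^{-1}=\varphi(\tilde hx\tilde h^{-1},\hat h\hat g\hat h^{-1})=\varphi(\tilde hx\tilde h^{-1},\hat g)=\Theta(\tilde hx\tilde h^{-1}).
\]
So the bijection is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $g$ run through representatives of the conjugacy classes of $G(A)$. By Lemma \ref{classes and orbits}(a) and Proposition \ref{comparison}, the map $\Theta$ induces a bijection between the classes of $G(R)$ above the class of $g$ and the classes of $G(R')$ above it. The points $[x]$ and $[\Theta(x)]$ have the same stabiliser $\Delta$ in $C_{G(A)}(g)$. By Lemma \ref{classes and orbits}(b),
\[
|C_{G(R)}(x)|=|\fg^{\bar g}|\,|\Delta|=|C_{G(R')}(\Theta(x))| .
\]
Since $|G(R)|=|\fg|\,|G(A)|=|G(R')|$, corresponding classes have the same size.
\end{proof}

\begin{remark}
Theorem \ref{main theorem} does not extend to all smooth affine group schemes. Let $G$ be affine $3$-space over $\Z$ with the product
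\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+pxy').
\]
Then $G(\F_p[t]/(t^2))$ is abelian, while $G(\Z/p^2\Z)$ is not.
\end{remark}

\section{A description of the centralisers in type $A_2$}\label{Sec:6}

In this section $G$ and $p$ are as in Theorem \ref{A2 theorem}. The class equation of a finite group is determined by the number of elements whose centraliser has a given order. We show that for $G(\cO_l)$ these numbers do not depend on $\cO$. The linear and the unitary groups are treated together.

\begin{notation}
\begin{enumerate}[label={(\alph*)}]
\item In the linear case, put $\tilde k=k$, $\tilde\cO=\cO$ and $\tilde G=\GL_3$. For a $W$-algebra $R$, let $\cM(R)=M_3(R)$.
\item In the unitary case, put $\tilde k=\F_{q^2}$ and $\tilde\cO=\cO\otimes_WW(\tilde k)$, and let $X^*$ be the conjugate transpose of $X$. Let $\tilde G=\GU_3$ be the group defined by $g^*g=1$, and let $\cM(R)$ be the set of Hermitian matrices in $M_3(R\otimes_WW(\tilde k))$. Fix a unit $\theta\in W(\tilde k)$ with $\theta^*=-\theta$.
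\item In both cases put $Q=|\tilde k|$. Let $Z_1$ be the group of scalar matrices in $\tilde G(\cO_l)$ which are congruent to $1$ modulo $\varpi$. It has order $q^{l-1}$.
\item For $X\in M_3(\tilde\cO_l)$, let $E(X)$ be the algebra of matrices in $M_3(\tilde\cO_l)$ which commute with $X$, and let $\bar E(X)$ be its image in $M_3(\tilde k)$. The pair $(|E(X)|,\bar E(X))$ is called the type of $X$.
\end{enumerate}
\end{notation}

In both cases $\cM(R)$ is a free $R$-module of rank $9$, and $\cM(k)\otimes_k\tilde k=M_3(\tilde k)$.

\begin{lemma}\label{centraliser order}
For $g\in G(\cO_l)$, the order of $C_{G(\cO_l)}(g)$ is determined by $k$, $l$ and the type of $g$.
\end{lemma}

\begin{proof}
Write $E=E(g)$ and $C=C_{\tilde G(\cO_l)}(g)$, and let $\bar C$ be the image of $C$ in $\tilde G(k)$. The kernel $I$ of $E\to\bar E$ is a nilpotent ideal of order $|E|/|\bar E|$.

In the linear case $C=E^\times$. So $\bar C=\bar E^\times$ and $|C|=|I|\,|\bar C|$.

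In the unitary case $E$ is stable under $*$, and $C=\{z\in E:z^*z=1\}$. Suppose that $z\in E$ satisfies $z^*z\in1+I$. The group $1+I$ has odd order, so $z^*z$ has a unique square root $y$ in it. By uniqueness $y^*=y$, and hence $zy^{-1}\in C$. This shows that $\bar C=\{z\in\bar E:z^*z=1\}$. The Cayley map $Y\mapsto(1-Y)(1+Y)^{-1}$ is a bijection from the anti-Hermitian part of $I$ onto $C\cap(1+I)$. Multiplication by $\theta$ interchanges the Hermitian and anti-Hermitian parts of $I$. Therefore $|C|=|I|^{1/2}\,|\bar C|$.

This proves the lemma for $G=\tilde G$. For $G=\SL_3$ or $\SU_3$, the centraliser is the kernel of the determinant on $C$. Since $Z_1\subset C$ and $p\neq3$, the group $\det C$ contains all the scalars in $Z_1$. So $|\det C|=q^{l-1}|\det\bar C|$, which is again determined by the type.
\end{proof}

The next proposition is a variant of the results on shadows in \cite{AKOV}. We prove it directly, in the form that we need.

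\begin{proposition}\label{types}
Let $\bar X\in\cM(k)$. The number of lifts of $\bar X$ to $\cM(\cO_l)$ of any given type is the same for all $\cO$ with residue field $k$.
\end{proposition}

\begin{proof}
We use induction on $l$, the case $l=1$ being trivial. Let $l\geq2$.

\smallskip
\noindent\emph{Case 1: $\bar X$ is scalar.} Fix a scalar lift $a\in\cO_l$ of $\bar X$. The lifts of $\bar X$ are the matrices $X=a+\varpi X'$, with $X'\in\cM(\cO_{l-1})$ uniquely determined. The algebra $E(X)$ is the preimage of $E(X')$, so $X$ has type $(Q^9|E(X')|,\bar E(X'))$. The induction hypothesis applies.

\smallskip
\noindent\emph{Case 2: $\bar X$ has a cyclic vector.} By Nakayama's lemma, so does every lift $X$. Hence $E(X)=\tilde\cO_l[X]$, and all the $q^{9(l-1)}$ lifts have type $(Q^{3l},\tilde k[\bar X])$.

\smallskip
\noindent\emph{Case 3: $\bar X$ is neither scalar nor cyclic.} Then there is a unique $\bar a\in\bar k$ such that $\bar Y=\bar X-\bar a$ has rank one. By uniqueness $\bar a\in k$. Let $\cY\subset\cM$ be the scheme of matrices of rank one. It is smooth of relative dimension $5$ over $W$, as can be checked after base change to $W(\tilde k)$. Consider the morphism
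\[
\mu:\mathbb{A}^1\times\cY\to\cM,\qquad(a,Y)\mapsto a+Y .
\]
Over $\tilde k$, the tangent space to $\cY$ at $\bar Y$ consists of the matrices $D$ with $D(\ker\bar Y)\subset{\rm im}\,\bar Y$. It does not contain the identity matrix. So the differential of $\mu$ at $(\bar a,\bar Y)$ is injective, and its image $U\subset\cM(k)$ has dimension $6$.

Let $E_0\subset M_3(\tilde k)$ be the commutant of $\bar X$. For $D\in\cM(k)$, define an alternating form on $E_0$ by $\omega_D(Z,Z')=\tr(D[Z,Z'])$. We claim that
\begin{equation}\label{omega}
\dim E_0=5,\qquad\text{and}\qquad \omega_D=0\iff D\in U .
\end{equation}
This can be checked over $\tilde k$ and after conjugation, so there are two possibilities. Let $e_{ij}$ denote the matrix units.
\begin{itemize}
\item $\bar Y$ is a multiple of $e_{33}$. Then $E_0=M_2(\tilde k)\times\tilde k$, and its commutators span the traceless matrices in $M_2(\tilde k)$. Both conditions on $D$ say that its upper left $2\times2$ block is scalar.
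\item $\bar Y=e_{13}$. Then $E_0$ consists of the upper triangular matrices $(z_{ij})$ with $z_{11}=z_{33}$, and its commutators span the strictly upper triangular matrices. Both conditions on $D$ say that it is upper triangular.
\end{itemize}

Call a lift of $\bar X$ to $\cM(\cO_m)$ \emph{special} if it is the image under $\mu$ of an $\cO_m$-point. By smoothness, a special lift is the reduction of the image of an $\cO$-point. Moreover, the special lifts in $\cM(\cO_{m+1})$ above a given special lift in $\cM(\cO_m)$ form a single coset of $\varpi^mU$. Here we use that $\mu$ is injective on the points above $(\bar a,\bar Y)$, because its differential is injective. In particular there are $q^{6(m-1)}$ special lifts in $\cM(\cO_m)$.

For a lift $X\in\cM(\cO_l)$, let $m\leq l$ be the largest integer such that $X$ is special modulo $\varpi^m$. We represent $X$ by a matrix
\[
X_1=X_0+\varpi^mD\in\cM(\cO),
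\]
where $X_0$ is the image under $\mu$ of an $\cO$-point. If $m<l$, then the class $\delta$ of $\bar D$ in $\cM(k)/U$ is non-zero and depends only on $X$ (and on the fixed $\varpi$). The number of lifts with $m=l$ is $q^{6(l-1)}$. The number of lifts with a given $m<l$ and a given $\delta\neq0$ is
\[
q^{6(m-1)}\cdot q^6\cdot q^{9(l-m-1)} .
\]
These numbers do not depend on $\cO$. It remains to show that $m$ and $\delta$ determine the type of $X$, independently of $\cO$.

The endomorphism $\ad X_0$ of $M_3(\tilde\cO)$ has rank $4$, both over the field of fractions and modulo $\varpi$. So its matrix is $1_4\oplus0_5$ in suitable bases of the source and the target. If $m=l$, it follows that $X$ has type $(Q^{5l},E_0)$.

Let $m<l$. By row and column operations which are congruent to the identity modulo $\varpi$, the matrix of $\ad X_1$ becomes $1_4\oplus\varpi^mN$. The reduction $\bar N$ is the map $\ker(\ad\bar X)\to{\rm coker}(\ad\bar X)$ induced by $\ad\bar D$. The trace pairing identifies this cokernel with the dual of $E_0=\ker(\ad\bar X)$, and $\bar N$ with the form $\omega_{\bar D}$. By \eqref{omega}, this form depends only on $\delta$ and is non-zero. Being alternating, it has rank at least $2$.

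On the other hand, the commutant of a $3\times3$ matrix over a field has dimension at least $3$. So $\ad X_1$ has rank at most $6$ over the field of fractions, and $N$ has rank at most $2$. Hence the Smith normal form of $N$ is $1_2\oplus0_3$. Reducing modulo $\varpi^l$, we get
\[
E(X)\cong(\varpi^{l-m}\tilde\cO_l)^2\oplus\tilde\cO_l^{\,3},
\]
and the image of $E(X)$ modulo $\varpi$ is $\ker\bar N$. Thus $X$ has type $(Q^{3l+2m},\,{\rm rad}\,\omega_{\bar D})$, which depends only on $m$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2 theorem}]
By Lemma \ref{centraliser order}, it is enough to show that for every $\bar g\in G(k)$, the number of lifts of $\bar g$ to $G(\cO_l)$ of a given type does not depend on $\cO$. For $\GL_3$ this is Proposition \ref{types}.

Let $G=\GU_3$. Since $q+1>3$, there is a $(q+1)$-th root of unity $\zeta\in W(\tilde k)$ such that $\bar\zeta+\bar g$ is invertible. The Cayley map
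\[
g\mapsto\theta(\zeta-g)(\zeta+g)^{-1}
\]
sends $\bar g$ to some $\bar X\in\cM(k)$. As $p$ is odd, it is a bijection from the lifts of $\bar g$ in $G(\cO_l)$ onto the lifts of $\bar X$ in $\cM(\cO_l)$. It preserves commutants, and hence types. So Proposition \ref{types} applies again.

Finally let $G$ be $\SL_3$ or $\SU_3$. As $p\neq3$, cubing is a bijection of $Z_1$. So every lift of $\bar g$ to $\tilde G(\cO_l)$ is uniquely of the form $zg$, where $z\in Z_1$ and $g$ is a lift of $\bar g$ to $G(\cO_l)$. The matrices $zg$ and $g$ have the same type. Hence the number of lifts of a given type in $G(\cO_l)$ is $q^{1-l}$ times the corresponding number in $\tilde G(\cO_l)$.
\end{proof}

Corollary \ref{main corollary}(a) and Theorem \ref{A2 theorem} together give an affirmative answer to Question \ref{main question}.

\end{document}
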